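# Majorana Fermions in Gapless Wires with Finite Momentum Pairing

Claude

*Autonomous unpublished manuscript*

**Superconductors with finite momentum pairing, known as Fulde-Ferrell (FF) states, can host Majorana fermions. The established criterion requires a bulk gap and a Zeeman field above a threshold set by the chemical potential and the pairing strength. Here we prove that a spin-orbit coupled FF wire can host Majorana fermions when both requirements fail. If the clean wire is gapless with four Fermi points, arbitrarily weak disorder localizes it at zero energy. Its Majorana number is then the clean Pfaffian sign times the sign of the difference between two backscattering rates. We derive the phase boundary in closed form and show that it can reverse the Pfaffian classification in either direction. In particular, Majorana fermions exist at Zeeman energies far below both the pairing strength and the chemical potential. A weak periodic potential produces them together with a true gap. The effect requires finite pair momentum: at zero pair momentum no scalar potential of any strength creates an unpaired Majorana fermion in the gapless regime.**

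Majorana fermions (MFs) at the ends of a superconducting wire store a fermion nonlocally, which makes them candidates for protected qubits [1]. The standard construction combines spin-orbit (SO) coupling, a Zeeman field and $s$-wave pairing at zero total momentum [2]. Qu *et al.* [3], and independently other groups [4], showed that MFs are compatible with FF pairing. Ref. [3] identified the topological region by two conditions: a negative Pfaffian and a gapped bulk.

Pair momentum and tilted fields easily close the gap [3,5,6], so gapless states occupy much of the phase diagram. Some later works call these states topological or trivial according to the band inversion at zero momentum [7,8]. Others, including recent work on altermagnetic wires, treat them as a separate nodal phase [9]. In a wire, however, any disorder scatters the gapless quasi-particles. Disorder and superlattices are known to shift the topological boundaries of gapped wires with zero-momentum pairing, and even to create MFs there [10–12]. The disorder calculations of Refs. [10,11] reduce the problem to a normal wire by a chiral symmetry, which the FF state lacks. Papaj and Fu obtained MFs from a gapless two-dimensional superconductor by confining it to a strip [13]. To our knowledge, it has not been determined which gapless FF wires carry MFs once they are weakly disordered.

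In this Letter we answer this question for the model of Ref. [3] in the regime with four Fermi points, which is the regime entered when the gap first closes at one pair of momenta. The answer is exact in the weak-disorder limit. It extends the Majorana region beyond the gap-closing line, and it adds a region that violates both conditions of Ref. [3]. All proofs are given in Methods.

## Results

**System and Hamiltonian**: We consider a wire along $y$ with order parameter $\Delta e^{iQy}$. As in a semiconductor/superconductor heterostructure, $\Delta>0$, $Q$ and $\mu$ are external parameters. After the phase is gauged away, the Bogoliubov-de Gennes (BdG) Hamiltonian of Ref. [3] reads

$$H(k)=(\xi-\alpha k\sigma_x)\tau_z+\Delta\tau_x+v_Qk-\bar h_x\sigma_x-h_z\sigma_z. \tag{1}$$

Here $\xi=k^2/2m-\bar\mu$, $\bar\mu=\mu-Q^2/8m$, $v_Q=Q/2m$ and $\bar h_x=h_x+\alpha Q/2$. The Pauli matrices $\sigma$ and $\tau$ act on spin and Nambu space. The particle-hole operator $\Xi$ is $\sigma_y\tau_y$ times complex conjugation. It obeys $\Xi^2=1$ and $\Xi H(k)\Xi^{-1}=-H(-k)$. For $\alpha h_z\Delta\ne0$, the criterion of Ref. [3] is

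$$P\equiv\bar\mu^2+\Delta^2-\bar h_x^2-h_z^2<0,\qquad E_g>0, \tag{2}$$

where $P$ is the Pfaffian at $k=0$ and $E_g$ is the bulk gap.

The Fermi points are the real zeros of

$$D(k)=\det H(k)=G^2-4k^2(F^2-c\Delta^2), \tag{3}$$

where

$$c=\alpha^2-v_Q^2,\qquad F=v_Q\xi-\alpha\bar h_x,\qquad G=\xi^2+\Delta^2-ck^2-\bar h_x^2-h_z^2.$$

This is a quartic in $k^2$ with $D(0)=P^2$. Away from phase boundaries there are therefore zero, four or eight Fermi points.

We say that the wire has *four Fermi points* if $P\neq0$ and $D$ has exactly two positive zeros $k_1,k_2$, both simple. Let $u_i$ be the normalized null vector of $H(k_i)$ and $v_i$ its group velocity. The two velocities have opposite signs, and we label them so that $v_1>0$. The state at $-k_i$ is $\Xi u_i$.

We now add a weak scalar potential,

$$\mathcal H=H(-i\partial_y)+\varepsilon V(y)\tau_z. \tag{4}$$

Let $n$ be the number of independent normalizable zero-energy solutions on a half wire with a hard wall. These solutions can be chosen invariant under $\Xi$, so they are Majorana modes. The Majorana number is $\mathcal M=(-1)^n$, and $\mathcal M=-1$ means that the end carries an unpaired MF.

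**Physical mechanism for MFs without a gap**: The gapless wire has one quasi-particle pocket between $k_1$ and $k_2$, and its particle-hole image between $-k_1$ and $-k_2$. A left mover can be turned into the right mover at $k_1$ in two ways, starting from $k_2$ or from $-k_2$. The amplitudes and momentum transfers are

$$M_+=\langle u_1|\tau_z|u_2\rangle,\qquad M_-=\langle u_1|\tau_z|\Xi u_2\rangle,\qquad q_\pm=k_1\mp k_2. \tag{5}$$

The first process is ordinary backscattering within the pocket, and it leaves the topology unchanged. The second acts as $p$-wave pairing of the Bogoliubov quasi-particles. It turns the pocket into an additional Kitaev chain and flips $\mathcal M$. There is no gap to overcome, so the stronger process decides the phase however small $\varepsilon$ is. The following theorem makes this picture precise.

**Parameter region for MFs**: By a *random potential* we mean a bounded stationary process $V$ of zero mean whose values on $(-\infty,y]$ and on $[y+\ell,\infty)$ are independent, for some fixed $\ell$ and every $y$. Let $C(s)=\mathbb E[V(0)V(s)]$ and $S(q)=\int C(s)e^{iqs}ds$. Define the rates

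$$\Gamma_\pm=\frac{S(q_\pm)\,|M_\pm|^2}{2|v_1v_2|}. \tag{6}$$

**Theorem.** *Let the clean wire have four Fermi points.*

*(a) Let $V$ be a random potential with $\Gamma_+\ne\Gamma_-$. For every sufficiently small $\varepsilon>0$, almost surely and at either end,*

$$\mathcal M=\operatorname{sgn}\big[P\,(\Gamma_+-\Gamma_-)\big]. \tag{7}$$

*No zero-energy Lyapunov exponent vanishes. The smallest positive one is $\kappa=\varepsilon^2|\Gamma_+-\Gamma_-|+O(\varepsilon^3)$, and every zero mode decays exponentially at a rate of at least $\kappa$.*

*(b) Choose either sign, let $V=\cos q_\pm y$, and suppose $M_\pm\neq0$. For every sufficiently small $\varepsilon>0$ the infinite wire has a spectral gap around zero energy, and $\mathcal M=\pm\operatorname{sgn}P$.*

The value of $\mathcal M$ is unchanged by any bounded modification of the potential near the end. If $\mathcal M=-1$, cutting the zero mode off near the far end shows that a wire of length $L$ has a level with $|E|\le e^{-(\kappa-o(1))L}$. Part (b) implies that every such wire with $M_+M_-\ne0$ becomes a gapped topological superconductor in a suitable, arbitrarily weak lattice. One takes $q_+$ if $P<0$ and $q_-$ if $P>0$.

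For short-range disorder the criterion involves only the clean Fermi momenta. We find the identity

$$\frac{2\,(|M_+|^2-|M_-|^2)}{|v_1v_2|}=\mathcal K\equiv\partial_\Delta k_1\,\partial_\Delta k_2-\sum_{p=\mu,h_x,h_z}\partial_pk_1\,\partial_pk_2 . \tag{8}$$

The derivatives are taken at fixed $Q$, and $\partial_pk_i=-\partial_pD/\partial_kD$ is explicit from Eq. (3). If $S(0)>0$ and the correlation length is scaled to zero, then $S(q_+)/S(q_-)\to1$. Thus for $\mathcal K\ne0$ and disorder of sufficiently short range, an unpaired MF exists if and only if

$$P\,\mathcal K<0. \tag{9}$$

This replaces Eq. (2) in the gapless regime.

**MFs beyond the gap closing**: Suppose the gap closes at a single pair of momenta $\pm k_0\neq0$, where $D$ has a double zero, and suppose $\alpha h_zQc\neq0$. We prove that the zero-energy state then has nonzero charge $\langle\tau_z\rangle$. As this boundary is approached from the gapless side, $|M_+|$ tends to $|\langle\tau_z\rangle|$ and $M_-$ tends to zero. For any random potential with $S(0)>0$, Eq. (7) gives $\mathcal M=\operatorname{sgn}P$ in an open region past the boundary. The topological phase of Ref. [3] therefore extends strictly beyond every such gap closing.

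Deeper in the gapless regime a negative Pfaffian is no longer sufficient. Take $h_x=0$ and $|\mu|<|h_z|$, so that the normal wire has two Fermi points $\pm K$, and take $0<|Q|<2K$. At $\Delta=0$ one of $u_1,u_2$ is a pure particle and the other a pure hole. Hence $M_+=0$, while $|M_-|=|h_z|/\sqrt{h_z^2+\alpha^2K^2}$ and $P<0$. By continuity, if $S(2K)>0$, the wire has $P<0$ but $\mathcal M=+1$ for all small $\Delta$. These states are topological by the band-inversion rule, yet weak disorder makes them trivial.

**MFs below the Zeeman threshold**: The opposite reversal also occurs. Fix $\mu>0$ and $\alpha>0$, so that both SO bands are occupied, and scale $(\Delta,Q,h_x,h_z)$ by a common small factor $\lambda$. Then $P\simeq\mu^2>0$. For $s=\pm1$ define

$$v_F=\sqrt{\alpha^2+2\mu/m},\qquad K_s=m(v_F+s\alpha),\qquad \delta_s=\tfrac12v_FQ-sh_x .$$

Here $K_s$ is the Fermi momentum of band $s$ and $\delta_s$ is its Doppler energy. Suppose that exactly one band is gapless,

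$$|\delta_s|>\Delta>|\delta_{-s}|. \tag{10}$$

Then for small $\lambda$ the wire has four Fermi points, and up to $O(\lambda^2)$

$$|M_+|=\frac{|v_Q|}{v_F}\frac{\Delta}{|\delta_s|},\qquad |M_-|=\frac{|h_z|}{\alpha K_s}\sqrt{1-\frac{\Delta^2}{\delta_s^2}}. \tag{11}$$

For all sufficiently small $\lambda$, weak disorder therefore produces an unpaired MF if

$$h_z^2\,(\delta_s^2-\Delta^2)\,S(2K_s)>\Big[\frac{\alpha Q\Delta}{2}\Big(1+\frac{s\alpha}{v_F}\Big)\Big]^2S(0). \tag{12}$$

It produces none if the inequality is strictly reversed. Equations (10) and (12) do not require the Zeeman energy to reach $\mu$.

As an example, take $Q=2\Delta/v_F$ and

$$h_x=h_z=\Delta\,(\alpha/v_F)^{2/3}. \tag{13}$$

Both conditions hold with $s=-1$ whenever $S(2K_-)\ge S(0)/2>0$. For $\alpha\ll v_F$ we obtain MFs on an open parameter set with

$$\sqrt{\bar h_x^2+h_z^2}\ll\Delta\ll\mu ,$$

and both ratios can be made arbitrarily small. Equation (2) would demand a field of order $\mu$. Within the window (10), the lattice of part (b) with $q_-\simeq2K_s$ needs only $h_z\neq0$, and it also opens a gap.

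**Role of the pair momentum**: At $Q=0$, Eq. (3) has simple positive zeros only if $|h_x|>\Delta$, the known critical tilt of the field [6]. We prove that

$$Q=0,\quad |h_x|>\Delta\quad\Longrightarrow\quad\mathcal M=+1 \tag{14}$$

for every bounded potential, random or not and of any strength. The MFs of the gapless regime thus owe their existence to finite momentum pairing. This also agrees with the bound of Ref. [14]: without a phase gradient or orbital field, a topological transition requires a Zeeman energy above $\Delta$ somewhere in the sample.

## Discussions

The result applies directly to a nanowire on an FF superconductor [3,8], or on an ordinary superconductor carrying a supercurrent [5]. In such wires the potential need not be engineered, since existing impurities supply it. The price is a long decay length, proportional to $\varepsilon^{-2}$. In the regime of Eq. (13) it also greatly exceeds the normal mean free path. With disorder the MF is protected by localization, and we claim no spectral gap. The lattice restores a gap but requires tuning its wave number.

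Several questions remain open. We do not treat eight Fermi points or the critical surface $\Gamma_+=\Gamma_-$. We prove that a range of admissible $\varepsilon$ exists without estimating its size. We work within BdG theory at fixed order parameter, whereas in an atomic gas $\Delta$ would respond to $V$. Our theorem also concerns wires only, and does not address the two-dimensional chiral edge modes of Refs. [3,7].

In summary, we have determined the Majorana number of weakly disordered gapless FF wires with four Fermi points. The clean Pfaffian must be multiplied by the sign of a difference of backscattering rates. As a consequence, MFs exist outside both the gap condition and the Zeeman threshold of the original criterion.

## Methods

The link between the Majorana number and the transfer matrix goes back to Ref. [15], and the special status of wires with two Majorana channels is discussed in Ref. [16]. The phase averaging below is the classical method of Ref. [17]. We derive the forms needed here, keeping the evanescent channels exactly.

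**Zero-energy equation**: Equation (3) follows from the block form of $H$ and the $2\times2$ identity

$$\det(XY+\Delta^2)=\det X\det Y+\Delta^2\operatorname{tr}XY+\Delta^4 .$$

Put $J=v_Q-\alpha\sigma_x\tau_z$ and $\phi=-i\tau_z\psi'/2m+J\psi/2$. Then $\mathcal H\psi=0$ becomes

$$\psi'=2mi\tau_z(\phi-J\psi/2),\qquad \phi'=-J\psi'/2-i[H(0)+\varepsilon V\tau_z]\psi .$$

We write this as

$$z'=(A+\varepsilon VB)z,\qquad z=(\psi,\phi),\qquad Bz=(0,-i\tau_z\psi). \tag{15}$$

It conserves the current form $j(z,\tilde z)=\psi^\dagger\tilde\phi+\phi^\dagger\tilde\psi$. Both $A$ and $B$ commute with $\Xi$. We write $\bar z=\Xi z$ and restrict to the real space $\mathbb R^8=\{z=\bar z\}$, on which $j$ is symmetric with signature $(4,4)$.

Call a four-dimensional subspace *null* if $j$ vanishes on it. For complex subspaces we use the bilinear extension of $j$. We need the following standard facts [18]:

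- Null subspaces form two families, and continuous deformation preserves the family.
- Two null subspaces belong to the same family exactly when their intersection has even dimension.
- An orthogonal map exchanges the families exactly when its determinant is $-1$.

The hard wall defines the null subspace $W_0=\{\psi=0\}$. We label the families by $\chi(W)=(-1)^{\dim(W\cap W_0)}$.

A random potential is mixing and hence ergodic. Suppose no Lyapunov exponent of Eq. (15) vanishes. The two-sided Oseledets theorem [19] then gives, almost surely, a splitting $\mathbb R^8=W_L\oplus W_R$ at $y=0$. Solutions in $W_L$ decay exponentially as $y\to-\infty$ and all others grow in that direction. The same holds for $W_R$ as $y\to+\infty$. For periodic $V$ this is Floquet's theorem.

Conservation of $j$ makes $W_L$ and $W_R$ null. They intersect trivially, so they lie in the same family. The coefficients are bounded, so $\psi$ is square integrable only if $z$ is. Hence at either end

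$$\mathcal M=\chi(W_L). \tag{16}$$

Changing $V$ on a bounded interval deforms these subspaces continuously and leaves $\mathcal M$ unchanged.

**Pfaffian of the gapless wire**: We have $\det(ik-A)=(2m)^4D(k)$. With four Fermi points, $A$ therefore splits $\mathbb R^8$ into unstable, central and stable subspaces $E_u\oplus E_c\oplus E_s$ of dimensions $2,4,2$. The form $j$ vanishes on $E_u$ and on $E_s$ and pairs them with each other. The space $E_c$ is orthogonal to both and has signature $(2,2)$.

Let $e_i$ be the value of $z$ at $y=0$ for the plane wave $u_ie^{ik_iy}/\sqrt{|v_i|}$. The vectors $e_1,\bar e_1,e_2,\bar e_2$ are mutually orthogonal, and $j(e_i,e_i)=j(\bar e_i,\bar e_i)=\operatorname{sgn}v_i$. The signature then forces $v_1v_2<0$.

Write $x=ae_1+be_2+\text{c.c.}\in E_c$, so that $j(x,x)=2(|a|^2-|b|^2)$. For $|\beta|=1$ define the planes

$$\Pi_+=\{b=\beta a\},\qquad \Pi_-=\{\bar b=\beta a\}.$$

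We claim that

$$\chi(E_u\oplus\Pi_\pm)=\pm\operatorname{sgn}P. \tag{17}$$

Choose a basis $f_1,\dots,f_8$ consisting of a basis of $W_0$ and a dual null basis. Let $\operatorname{Pf}A$ be the Pfaffian of the antisymmetric matrix $j(f_a,Af_b)$. Fix its overall sign so that any generator preserving $W_0$ has Pfaffian equal to the determinant of its restriction to $W_0$. If $A$ preserves a complex null subspace $W$, conjugation by an orthogonal map from $W_0$ to $W$ gives

$$\operatorname{Pf}A=\chi(W)\det A|_W. \tag{18}$$

Next, $(\operatorname{Pf}A)^2=\det A=(2m)^4P^2$. At fixed $m$ both $\operatorname{Pf}A$ and $P$ are polynomials in the other parameters, so $\operatorname{Pf}A=\pm(2m)^2P$ with one fixed sign. To find it, take $\mu<0$ and all other parameters zero. The unstable subspace is then null and meets $W_0$ trivially, so $\operatorname{Pf}A>0$ by Eq. (18). Since $P>0$ there, the sign is $+$.

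The complexification of $\Pi_+$ is spanned by $e_1+\beta e_2$ and $\bar e_2+\beta\bar e_1$. The bilinear form vanishes on this span for every complex $\beta$, so we may deform $\beta$ to zero. This gives the $A$-invariant null subspace $W=E_u\oplus\operatorname{span}(e_1,\bar e_2)$, for which

$$\det A|_W=(ik_1)(-ik_2)\det A|_{E_u}>0 .$$

Equation (18) now proves Eq. (17) for $\Pi_+$. The planes $\Pi_+$ and $\Pi_-$ with the same $\beta$ meet in a line, which proves it for $\Pi_-$.

**Elimination of the evanescent channels**: Put $E_r=E_c\oplus E_s$, and let subscripts denote blocks. The graph $U(y)$ of a map $Z(y):E_u\to E_r$ is invariant under Eq. (15) if

$$Z'=\mathcal LZ+\varepsilon V\Phi(Z),$$

where

$$\mathcal LZ=A_rZ-ZA_u,\qquad \Phi(Z)=B_{ru}+B_{rr}Z-ZB_{uu}-ZB_{ur}Z .$$

Fix $\eta>0$ below the real parts of the eigenvalues of $A_u$. Then $\|e^{s\mathcal L}\|=O(e^{-\eta s})$. For small $\varepsilon$ the equation

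$$Z(y)=\varepsilon\int_0^\infty V(y-s)\,e^{s\mathcal L}\,\Phi(Z(y-s))\,ds$$

is a contraction on the unit ball of bounded continuous functions. Its solution is $O(\varepsilon)$ uniformly and depends only on $V$ to the left of $y$. It is stationary or periodic when $V$ is.

Solutions in $U$ decay at a rate of at least $\eta$ as $y\to-\infty$, so $j$ vanishes on $U$. The orthogonal space $U^\perp\supset U$ is invariant and has dimension six. The exponents on $U$ are at least $\eta$, and those on its dual $\mathbb R^8/U^\perp$ are at most $-\eta$. The remaining four are the exponents on $U^\perp/U$.

Let $Z_c$ be the $E_c$ component of $Z$. Define $\zeta:E_c\to E_s$ by $j(\zeta x,f)=-j(x,Z_cf)$ for all $f\in E_u$. The map $x\mapsto x+\zeta x$ identifies $E_c$ isometrically with $U^\perp/U$, and the inverse sends $z$ to $z_c-Z_cz_u$. Differentiating this expression at $z=x+\zeta x$ gives the exact equation

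$$x'=[A_c+\varepsilon V(B_{cc}+R)]\,x,\qquad R=B_{cs}\zeta-Z_cB_{uc}-Z_cB_{us}\zeta . \tag{19}$$

It conserves $j$. One iteration of the integral equation shows that, uniformly in $y$ and $V$,

$$R(y)=\varepsilon\int_0^\infty R_1(s)V(y-s)\,ds+O(\varepsilon^2), \tag{20}$$

with a deterministic kernel $R_1(s)=O(e^{-\eta s})$.

**Factorization of the transfer matrix**: Every real-linear evolution that conserves $|a|^2-|b|^2$ has the form

$$a'=i\omega_1a+w_+b+w_-\bar b,\qquad b'=i\omega_2b+\bar w_+a+w_-\bar a ,$$

with real $\omega_1,\omega_2$. Put $\Omega_\pm=\omega_1\mp\omega_2$ and

$$\Psi=\begin{pmatrix}a&\bar b\\ b&\bar a\end{pmatrix},\qquad X_\pm=\begin{pmatrix}i\Omega_\pm/2&w_\pm\\ \bar w_\pm&-i\Omega_\pm/2\end{pmatrix}.$$

Then $\Psi'=X_+\Psi+\Psi X_-^T$. Hence $\Psi(y)=T_+\Psi(0)T_-^T$, where $T_\pm\in SU(1,1)$ solves $T_\pm'=X_\pm T_\pm$ with $T_\pm(0)=1$. For Eq. (19),

$$\Omega_\pm=q_\pm+\varepsilon V(o_\pm+r_\pm),\qquad w_\pm=\varepsilon V(g_\pm+\tilde r_\pm),\qquad g_\pm=\frac{-iM_\pm}{\sqrt{|v_1v_2|}}. \tag{21}$$

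Here $o_\pm$ are real constants, and $r_\pm,\tilde r_\pm$ are linear in $R$. The amplitudes are $g_+=j(e_1,Be_2)$ and $g_-=j(e_1,B\bar e_2)$.

Let $\gamma_\pm\geq0$ be the Lyapunov exponents of $T_\pm$. They are $O(\varepsilon)$, and the four central exponents are $\pm\gamma_+\pm\gamma_-$ with independent signs. If $\gamma_+\ne\gamma_-$, none of them vanishes and $\kappa=|\gamma_+-\gamma_-|$.

Suppose $\gamma_+>\gamma_-$. Then $T_+$ has a solution that decays at rate $\gamma_+$ as $y\to-\infty$. Current conservation forces its initial value to be proportional to $(1,\beta)^T$ with $|\beta|=1$. Every $\Psi(0)$ whose columns are multiples of this vector also decays, and these matrices form the plane $\Pi_+$. If $\gamma_->\gamma_+$, the same argument applied to rows gives $\Pi_-$.

Vectors in $W_L$ lie in $U^\perp(0)$ and project into this plane. Counting dimensions gives $W_L=U(0)\oplus(1+\zeta)\Pi_\pm$. This subspace is within $O(\varepsilon)$ of $E_u\oplus\Pi_\pm$, uniformly in $\beta$, so it belongs to the same family. Equations (16) and (17) yield

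$$\mathcal M=\operatorname{sgn}[P(\gamma_+-\gamma_-)]. \tag{22}$$

**Exponents for a random potential**: We drop the index $\pm$, noting that $q\neq0$ for both signs. Write $T(y)(1,e^{i\theta_0})^T=\rho(y)(1,e^{i\theta(y)})^T$ with deterministic $\theta_0$. Then

$$(\ln|\rho|)'=\operatorname{Re}(we^{i\theta}),$$

$$(e^{i\theta})'=-iqe^{i\theta}+\varepsilon V\big(\bar g-io\,e^{i\theta}-ge^{2i\theta}\big)+O(\varepsilon^2). \tag{23}$$

By Jensen's formula, the average of $\ln|\rho(L)|$ over $\theta_0$ is $\ln|T_{11}(L)|$. This differs from $\ln\|T(L)\|$ by at most $\ln2$. It therefore suffices to evaluate $\langle\operatorname{Re}(we^{i\theta})\rangle$ uniformly in $\theta_0$. Here $\langle f\rangle=L^{-1}\int_0^L\mathbb Ef\,dy$, and we omit terms that vanish as $L\to\infty$.

Extend $\theta$ to $y<0$ as $\theta_0-qy$. Then $\theta(y)$ depends only on $V$ to the left of $y$, and $\theta'=-q+O(\varepsilon)$. Integrating $(e^{in\theta})'=-inqe^{in\theta}+O(\varepsilon)$ gives $\langle e^{in\theta}\rangle=O(\varepsilon)$ for $n=1,2$.

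For $0\le t\le s$ we may replace $\theta(y-t)$ by $\theta(y-s-\ell)-q(s+\ell-t)$, at a cost $O(\varepsilon(s+\ell))$. The replacement is independent of $V(y)V(y-s)$, so the expectation factorizes. Therefore

$$\big\langle V(y)V(y-s)\,e^{in\theta(y-t)}\big\rangle=O\big(\varepsilon(1+s)\big),\qquad n=1,2. \tag{24}$$

Equations (20) and (24) with $t=0$ show that the term $\tilde r$ in Eq. (21) contributes $O(\varepsilon^3)$ to $\gamma$. For the main term we integrate Eq. (23) over a length $\ell$:

$$e^{i\theta(y)}=e^{-iq\ell}e^{i\theta(y-\ell)}+\varepsilon\int_0^\ell e^{-iqs}\big[V(\bar g-io\,e^{i\theta}-ge^{2i\theta})\big](y-s)\,ds+O(\varepsilon^2).$$

Multiply by $\varepsilon gV(y)$ and average. The first term vanishes by independence. The terms containing $e^{i\theta}$ and $e^{2i\theta}$ under the integral are $O(\varepsilon^3)$, by Eq. (24) with $t=s$. What remains is

$$\gamma_\pm=\varepsilon^2|g_\pm|^2\operatorname{Re}\int_0^\ell C(s)e^{-iq_\pm s}ds+O(\varepsilon^3)=\varepsilon^2\Gamma_\pm+O(\varepsilon^3).$$

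Together with Eq. (22), this proves part (a).

**Exponents for a periodic potential**: Let $V=\cos q_0y$ with $q_0>0$ and period $\Lambda=2\pi/q_0$. For either factor $T_\pm$, first-order perturbation theory gives

$$T(\Lambda)=\begin{pmatrix}e^{iq\Lambda/2}&0\\0&e^{-iq\Lambda/2}\end{pmatrix}\left[1+\varepsilon\begin{pmatrix}0&gI\\ \bar g\bar I&0\end{pmatrix}+O(\varepsilon^2)\right],\qquad I=\int_0^\Lambda e^{-iqy}\cos q_0y\,dy .$$

For the resonant factor, $|q|=q_0$. The prefactor is then $-1$ and $I=\Lambda/2$, so $\gamma=\varepsilon|g|/2+O(\varepsilon^2)$.

For the other factor, $|q|\ne0,q_0$. If $q/q_0$ is not an integer, then $|\operatorname{tr}T(\Lambda)|<2$ for small $\varepsilon$ and $\gamma=0$. If it is an integer, then $I=0$ and $\gamma=O(\varepsilon^2)$.

Thus the resonant exponent is the larger one, and Eq. (22) gives $\mathcal M$. No Floquet exponent vanishes, so there is no Bloch state at zero energy and the spectrum is gapped there. This proves part (b).

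**Closed form of the boundary**: Expand $|u_2\rangle\langle u_2|$ in the sixteen products of Pauli matrices. Conjugation by $\Xi$ reverses the six matrices $\sigma_a,\tau_a$ and preserves the other ten. Hence

$$|u_2\rangle\langle u_2|-|\Xi u_2\rangle\langle\Xi u_2|=\tfrac12\big(\langle\boldsymbol\sigma\rangle_2\cdot\boldsymbol\sigma+\langle\boldsymbol\tau\rangle_2\cdot\boldsymbol\tau\big).$$

Take the expectation in the state $\tau_zu_1$. Since $H(k)$ is real, $\langle\sigma_y\rangle_i=\langle\tau_y\rangle_i=0$, and we obtain

$$2(|M_+|^2-|M_-|^2)=\langle\sigma_x\rangle_1\langle\sigma_x\rangle_2+\langle\sigma_z\rangle_1\langle\sigma_z\rangle_2+\langle\tau_z\rangle_1\langle\tau_z\rangle_2-\langle\tau_x\rangle_1\langle\tau_x\rangle_2 .$$

The Hellmann-Feynman theorem gives $\langle\partial_pH\rangle_i=-v_i\partial_pk_i$. With $v_1v_2<0$, this is Eq. (8).

**Charge at the gap closing**: Let $k>0$ be a double zero of $D$, and suppose that $\partial_\mu D=0$ there. Regard $\xi$ and $k^2$ as independent variables in Eq. (3). Then $D$ and both partial derivatives vanish, which gives

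$$F^2-c\Delta^2=-cG/2,\qquad G(G+2ck^2)=0,\qquad G\xi=2k^2v_QF .$$

If $G=0$, then $F=0$ and $c\Delta^2=0$, which is excluded. If $G=-2ck^2$, then $\xi=v_Q\bar h_x/\alpha$, $F=-c\bar h_x/\alpha$ and $ck^2=c\bar h_x^2/\alpha^2-\Delta^2$. Substituting gives $0=G+2ck^2=-h_z^2$, which is also excluded.

So $\partial_\mu D=-\operatorname{tr}(\tau_z\operatorname{adj}H)\neq0$. It follows that the null vector $u$ is unique and has $\langle u|\tau_z|u\rangle\ne0$. Both $u_1$ and $u_2$ tend to $u$ at the boundary, up to phases. Finally, $\langle u|\tau_z|\Xi u\rangle=0$ because the matrix $\tau_z\sigma_y\tau_y$ is antisymmetric.

**Weak pairing limit**: In the eigenbasis $\sigma_x=s$, the Hamiltonian has diagonal blocks

$$H_s=(\xi-s\alpha k)\tau_z+\Delta\tau_x+v_Qk-s\bar h_x ,$$

coupled by $-h_z$. At $\lambda=0$ the zeros of $D$ are the double zeros $\pm K_+$ and $\pm K_-$. For $k-K_s=O(\lambda)$,

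$$H_s=v_F(k-K_s)\tau_z+\Delta\tau_x+\delta_s+O(\lambda^2),\qquad H_{-s}=2s\alpha K_s\tau_z+O(\lambda).$$

Eliminating the block $-s$ changes $H_s$ only by $O(\lambda^2)$. The two zeros near $K_s$ are therefore $K_s\pm\sqrt{\delta_s^2-\Delta^2}/v_F+O(\lambda^2)$. They are real and simple if $|\delta_s|>\Delta$, and nonreal if $|\delta_s|<\Delta$. Thus Eq. (10) gives four Fermi points.

Choose $u_i$ real, with component $\varphi_i$ in block $s$. Its component in block $-s$ is $sh_z\tau_z\varphi_i/(2\alpha K_s)+O(\lambda^2)$. The leading $2\times2$ problem gives, up to $O(\lambda)$,

$$|\varphi_1\cdot\varphi_2|=\Delta/|\delta_s|,\qquad |\det(\varphi_1,\varphi_2)|=\sqrt{1-\Delta^2/\delta_s^2}.$$

The exact relation $\langle u_1|H(k_1)-H(k_2)|u_2\rangle=0$ reads

$$\Big\langle u_1\Big|\frac{k_1+k_2}{2m}\tau_z-\alpha\sigma_x\tau_z+v_Q\Big|u_2\Big\rangle=0 .$$

Since $\langle u_1|\sigma_x\tau_z|u_2\rangle=sM_++O(\lambda^2)$, we get $v_FM_+=-v_Q\,\varphi_1\cdot\varphi_2+O(\lambda^2)$. For the other amplitude,

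$$|M_-|=|u_1^T\sigma_y\tau_xu_2|=\frac{|h_z|}{\alpha K_s}\,|\det(\varphi_1,\varphi_2)|+O(\lambda^2).$$

These are Eqs. (11). Since $q_+\to0$ and $q_-\to2K_s$, Eq. (7) gives Eq. (12).

For the example (13), write $h=h_x=h_z<\Delta$. Then $\delta_\pm=\Delta\mp h$, so Eq. (10) holds with $s=-1$. Moreover

$$h_z^2(\delta_-^2-\Delta^2)>2\Delta h^3=2(\alpha/v_F)^2\Delta^4 ,$$

which is more than twice the squared bracket in Eq. (12).

**Zero pair momentum**: For $Q=0$ define $N=h_x\tau_z-i\Delta\sigma_x\tau_y$. With $k=-i\partial_y$,

$$\tau_z\mathcal H=\xi+\varepsilon V-\alpha k\sigma_x-\sigma_xN-h_z\sigma_z\tau_z .$$

The constant matrix $N$ commutes with every term, so it acts on the space of half-wire zero modes. It satisfies $N^2=h_x^2-\Delta^2$ and $\Xi N\Xi^{-1}=-N$. For $|h_x|>\Delta$ its eigenvalues are real and opposite, and $\Xi$ exchanges the two eigenspaces. The number of zero modes is therefore even for every $V$, which proves Eq. (14).
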